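# An elementary proof of Molnár's characterization of quasi-arithmetic operator means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár characterized quasi-arithmetic operator means as the symmetric idempotent operations that are order automorphisms in each variable, for the order induced by the generating function. His proof rests on the structure theorem for nonlinear order automorphisms of the self-adjoint operators. We give a short proof from first principles that uses nothing about order automorphisms. It needs only monotonicity, so bijectivity and the reverse order implication can be dropped from the hypotheses. The same argument determines the unital C\*-algebras in which the theorem holds, answering a question of Molnár.

## 1. Introduction

Let $H$ be a complex Hilbert space with $\dim H\ge2$. Write $\mathcal S$ for the bounded self-adjoint operators on $H$ with the usual order, and $\mathcal P$ for the positive invertible operators. The following is Theorem 1 of Molnár's paper [7].

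**Theorem 1 (Molnár).** *Let $\varphi:(0,\infty)\to\mathbb R$ be continuous, strictly monotone and surjective. Suppose that $M:\mathcal P\times\mathcal P\to\mathcal P$ satisfies:*

- *(i) $M(A,A)=A$ for all $A$;*
- *(ii) $M(A,B)=M(B,A)$ for all $A,B$;*
- *(iii) for each $B$, the map $A\mapsto M(A,B)$ is a bijection of $\mathcal P$, and for all $A,A'$,*
$$\varphi(A)\le\varphi(A')\iff\varphi(M(A,B))\le\varphi(M(A',B)).$$

*Then*
$$M(A,B)=\varphi^{-1}\Big(\frac{\varphi(A)+\varphi(B)}2\Big)\qquad(A,B\in\mathcal P).$$

The choice $\varphi=\log$ characterizes the log-Euclidean mean.

### Previous work

The proof in [7] is the only one I know in the literature. It starts from Molnár's theorem [5] that every order automorphism of $\mathcal S$ has the form $A\mapsto XAX^*+Y$, with $X$ bounded, invertible, and linear or conjugate-linear. It then solves a functional equation for the resulting operators $X_B$, using a linear dependence lemma from [6]. The proof in [5] in turn uses rank preservation, Rothaus's linearity theorem for cones [11], monotone limits, and Kadison's theorem on linear order isomorphisms.

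Lemmens, van Gaans and van Imhoff [4], building on Noll and Schäffer [9], gave another proof that order automorphisms of $\mathcal S$ are affine. They characterize extreme half-lines, show that their parallelism is preserved, deduce affinity on finite-rank operators, and extend it through suprema and infima. Mori [8] and El Khatiri [2] describe order isomorphisms for von Neumann algebras and C\*-algebras, respectively.

The automorphism theorem holds the whole difficulty of the known route. Indeed, if a symmetric idempotent operation $m$ on $\mathcal S$ is affine in each variable, then for $C=(A+B)/2$ we have
$$C=m(C,C)=\tfrac14\big(A+2m(A,B)+B\big),\tag{1}$$
so $m(A,B)=C$. Our aim is therefore to avoid that theorem.

### What is new

We prove the following stronger statement directly.

**Theorem 2.** *Suppose that $m:\mathcal S\times\mathcal S\to\mathcal S$ satisfies, for all $A,A',B\in\mathcal S$,*
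$$m(A,A)=A,\qquad m(A,B)=m(B,A),\qquad A\le A'\ \Rightarrow\ m(A,B)\le m(A',B).$$
*Then $m(A,B)=(A+B)/2$ for all $A,B\in\mathcal S$.*

**Theorem 2 implies Theorem 1.** By functional calculus, $A\mapsto\varphi(A)$ is a bijection from $\mathcal P$ onto $\mathcal S$. Apply Theorem 2 to
$$m(S,T)=\varphi\big(M(\varphi^{-1}(S),\varphi^{-1}(T))\big).\tag{2}$$
Of condition (iii), only the implication "$\Rightarrow$" is used. ∎

Section 2 contains the entire proof of Theorem 2. Its tools are the Cauchy–Schwarz inequality, the roots of a quadratic polynomial, and three explicit $2\times2$ matrices. It uses no preserver theorem and no finite-rank approximation, and it is the same in every dimension, finite or infinite.

Two ingredients are classical in spirit, and both are proved in full below. Step 1 reflects the fact that a continuous function on a compact convex set agrees with its upper envelope at extreme points [1], which here are vector states. Step 2 is the fact, familiar from special relativity, that the null cone determines an indefinite quadratic form up to a scalar.

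Section 3 gives two by-products, which are not needed for Theorems 1 and 2. The separate results of [7] on Kubo–Ando means are not treated here.

## 2. Proof of Theorem 2

Write $T[x]=\langle Tx,x\rangle$, and call $T\in\mathcal S$ *indefinite* if $T[x]$ takes both positive and negative values. The Cauchy–Schwarz inequality for semidefinite forms gives:
$$\text{if }T\ge0\text{ or }T\le0,\text{ and }T[x]=0,\text{ then }Tx=0.\tag{3}$$
By symmetry, $m$ is monotone in both variables.

**Step 1.** *If $A[x]=B[x]$, then $m(A,B)[x]=B[x]$.*

We may assume $\|x\|=1$. Let $Q$ be the projection onto $x^\perp$, let $D=A-B$, and let $\varepsilon>0$. Since $D[x]=0$, for every scalar $\alpha$ and every $z\perp x$ we have
$$|D[\alpha x+z]|\le\|D\|\big(2|\alpha|\|z\|+\|z\|^2\big)\le\varepsilon|\alpha|^2+k\|z\|^2,$$
where $k=\|D\|+\|D\|^2/\varepsilon$. So with $R=\varepsilon(I-Q)+kQ$, both $A$ and $B$ lie between $B-R$ and $B+R$. Monotonicity and idempotence give
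$$B-R\le m(A,B)\le B+R.$$
Evaluate at $x$, where $R[x]=\varepsilon$, and let $\varepsilon\to0$.

For Steps 2–4, fix $C\in\mathcal S$ and put
$$g(D)=m(C+D,\,C-D)-C.$$
Symmetry gives $g(-D)=g(D)$. By Step 1, $D[x]=0$ implies $g(D)[x]=0$.

**Step 2.** *If $D$ is indefinite, then $g(D)=\lambda(D)D$ for a unique real number $\lambda(D)$.*

Let $D[u]>0>D[v]$. The real quadratic $p(t)=D[u+tv]$ has two distinct real roots. The polynomial $g(D)[u+tv]$ has degree at most two and vanishes at both roots, so it is a scalar multiple of $p$. Comparing constant and leading coefficients gives
$$\frac{g(D)[u]}{D[u]}=\frac{g(D)[v]}{D[v]}.$$
Since $u$ and $v$ can be varied independently, all these ratios equal one number $\lambda(D)$. Thus $g(D)[w]=\lambda(D)D[w]$ for every $w$, including those with $D[w]=0$.

**Step 3.** *Let $D,E\in\mathcal S$. If $Dx=Ex$ is nonzero and orthogonal to $x$, then $D$ and $E$ are indefinite and $\lambda(D)=\lambda(E)$.*

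We have $D[x]=E[x]=0$, so both operators are indefinite by (3). The positive operator $R=|D-E|$ satisfies $Rx=0$ and $\pm(E-D)\le R$. By monotonicity,
$$U=m(C+D+R,\;C-D+R)-C$$
dominates both $g(D)$ and $g(E)$. By Step 1, $U[x]=g(D)[x]=g(E)[x]=0$. Applying (3) to $U-g(D)$ and $U-g(E)$ gives $g(D)x=Ux=g(E)x$. That is, $\lambda(D)Dx=\lambda(E)Dx$, and $Dx\ne0$.

**Step 4.** *If $D$ is indefinite, then $g(D)=0$.*

We join $D$ to $-D$ by four applications of Step 3. In the notation of Step 2, let $t_0$ be a root of $p$ and put $x=u+t_0v$. Then $D[x]=0$. Also $Dx\ne0$, because $2\operatorname{Re}\langle Dx,v\rangle=p'(t_0)\ne0$. After normalizing $x$, we can write $Dx=ry$ with $r>0$ and $x,y$ orthonormal.

Define self-adjoint operators that vanish on $\{x,y\}^\perp$ and have the following matrices in the basis $x,y$:
$$D_1=r\begin{pmatrix}0&1\\1&-2\end{pmatrix},\qquad D_2=r\begin{pmatrix}2&-1\\-1&0\end{pmatrix},\qquad D_3=r\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.$$
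Then
$$\begin{aligned}
Dx&=D_1x=ry,\\
D_1(x+y)&=D_2(x+y)=r(x-y),\\
D_2y&=D_3y=-rx,\\
D_3x&=(-D)x=-ry.
\end{aligned}$$
In each line the image is nonzero and orthogonal to the input vector. Step 3 therefore gives $\lambda(D)=\lambda(-D)$, so $g(-D)=-g(D)$. Since also $g(-D)=g(D)$, we get $g(D)=0$.

Taking $C=(A+B)/2$ and $D=(A-B)/2$, we have proved
$$m(A,B)=\frac{A+B}2\quad\text{whenever }A-B\text{ is indefinite.}\tag{4}$$

**Step 5.** *For all $A,B\in\mathcal S$ and every unit vector $x$, we have $m(A,B)[x]=(A[x]+B[x])/2$.*

By Step 1 and symmetry, we may assume $A[x]>B[x]$. The projection $Q$ onto $x^\perp$ is nonzero because $\dim H\ge2$. For large $k>0$, the form of $A-B-kQ$ is positive at $x$ and negative on $x^\perp\setminus\{0\}$. Hence (4) and monotonicity give
$$\frac{A+B-kQ}2=m(A-kQ,B)\le m(A,B)\le m(A,B+kQ)=\frac{A+B+kQ}2.$$
Evaluate at $x$, where $Q[x]=0$. This proves Step 5, and with it Theorems 2 and 1. ∎

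## 3. Two by-products

### Order automorphisms

The known affinity theorem [4, 5], on which the earlier proof depended, now follows from Theorem 2.

**Corollary 3.** *Every order automorphism $F$ of $\mathcal S$ is affine.*

*Proof.* Theorem 2, applied to $m(A,B)=F^{-1}\big((F(A)+F(B))/2\big)$, shows that $F$ preserves midpoints. Hence $G=F-F(0)$ is additive and monotone. If $q$ is rational and $\|A\|\le q$, then $-qG(I)\le G(A)\le qG(I)$. So $G$ is continuous, and therefore real-linear. ∎

### C\*-algebras

At the end of [7], Molnár asks whether Theorem 1 holds in all noncommutative C\*-algebras, or in large classes of them. Where order automorphisms are known to be affine [2, 8], identity (1) shows that it does. The argument of Section 2 gives a complete answer without those results.

**Theorem 4.** *Let $\mathcal A$ be a unital C\*-algebra with self-adjoint part $\mathcal A_s$, and fix $\varphi$ as in Theorem 1. The following are equivalent.*

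- *(a) $\mathcal A$ has no nonzero commutative closed two-sided ideal.*
- *(b) Theorem 2 holds with $\mathcal A_s$ in place of $\mathcal S$.*
- *(c) Theorem 1 holds with the positive invertible elements of $\mathcal A$ in place of $\mathcal P$.*

We use three standard facts; see [10].

1. Irreducible representations separate the points of $\mathcal A$ and determine the order of $\mathcal A_s$.
2. The restriction of an irreducible representation to a closed two-sided ideal is zero or irreducible.
3. Kadison's transitivity theorem [3], [10, Theorem 2.7.5]: if $\pi$ is an irreducible representation on $K$, $X\in B(K)$ is self-adjoint, and $K_0\subseteq K$ is a finite-dimensional subspace, then some $T\in\mathcal A_s$ satisfies $\pi(T)|_{K_0}=X|_{K_0}$.

*Proof.* (a)⇒(b). Let $m$ be symmetric, idempotent and monotone on $\mathcal A_s$. Fix an irreducible representation $\pi$ of dimension at least two. Write $Tx=\pi(T)x$ and $T[x]=\langle\pi(T)x,x\rangle$, and call $T$ indefinite if $\pi(T)$ is. Section 2 then applies with the following changes.

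- In Step 1 we have $Dx\perp x$, so transitivity gives $T\in\mathcal A_s$ with $Tx=iDx$. Then $L=(D+iT)/2$ satisfies $Lx=0$ and $L+L^*=D$. Take $R=\varepsilon I+L^*L/\varepsilon$. Then $R[x]=\varepsilon$, and $-R\le D\le R$ follows from $(\varepsilon I\pm L)^*(\varepsilon I\pm L)\ge0$.
- Step 2 now concludes that $\pi(g(D))=\lambda(D)\pi(D)$. Step 3 is unchanged, since $|D-E|\in\mathcal A$.
- In Step 4, use transitivity to choose $D_1,D_2,D_3\in\mathcal A_s$ acting on $x,y$ by the displayed matrices. The conclusion is $\pi(g(D))=0$, so (4) holds after applying $\pi$.
- In Step 5, pick a unit vector $y\perp x$ and $T\in\mathcal A_s$ with $Tx=0$ and $Ty=y$. Take $Q=T^2$. For large $k$, the form of $A-B-kQ$ is positive at $x$ and negative at $y$.

Thus $m(A,B)-(A+B)/2$ lies in the intersection $J$ of the kernels of all irreducible representations of dimension at least two (with $J=\mathcal A$ if there are none). A commutator of two elements of $J$ is killed by these representations and also by the one-dimensional ones. Hence $J$ is commutative, and $J=0$ by (a).

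(b)⇒(c). Use the substitution (2).

(c)⇒(a). Suppose that $J$ is a nonzero commutative closed two-sided ideal. Choose $0\ne h\in J$ with $0\le h\le I/4$. Every irreducible representation either kills $J$ or is one-dimensional, so $h$ is central. For $D\in\mathcal A_s$ with positive and negative parts $D_\pm$, put
$$f(D)=\tfrac12D+h|D|=(\tfrac12I+h)D_+-(\tfrac12I-h)D_-.$$
This is a bijection of $\mathcal A_s$, with inverse
$$E\mapsto(\tfrac12I+h)^{-1}E_+-(\tfrac12I-h)^{-1}E_-.$$
In each irreducible representation, $f$ acts either as $X\mapsto X/2$ or as a strictly increasing function of a real scalar. So $f$ is an order automorphism. Consequently
$$m(A,B)=B+f(A-B)=\frac{A+B}2+h|A-B|$$
is symmetric, idempotent, and an order automorphism in each variable. But $m(I,0)\ne I/2$. The map $M$ corresponding to $m$ under (2) contradicts (c). ∎

For example, Molnár's theorem holds in every simple unital C\*-algebra other than $\mathbb C$, and fails in the noncommutative algebra $\mathbb C\oplus M_2(\mathbb C)$.
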